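\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{res}[thm]{Result}
\newtheorem{crl}[thm]{Corollary}
\newtheorem*{repA}{Theorem \ref{ThmMain}}
\newtheorem*{repB}{Corollary \ref{CrlExact}}
\newtheorem*{repC}{Theorem \ref{ThmSharp}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}

\newcommand{\mc}{\mathcal C}
\newcommand{\ml}{\mathcal L}
\newcommand{\mq}{\mathcal Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\pg}{\textnormal{PG}}
\newcommand{\wt}{\textnormal{wt}}
\newcommand{\supp}{\textnormal{supp}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\vspan}[1]{\left\langle #1\right\rangle}
\newcommand{\nm}[1]{\|#1\|}
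\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\nopagebreak}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Code Words of Projective Geometric Codes\\ up to $q^j$ Times the Minimum Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mc_{j,k}(n,q)$ be the $p$-ary code of $j$-spaces and $k$-spaces of $\pg(n,q)$, where $q=p^h$ and $1\leq j<k<n$, and let $K$ be its minimum weight.
Its code words were known to be linear combinations of few $k$-spaces up to weight about $3K$ for $h=1$, and up to weight of order $\sqrt q\,K$ for $h>1$.
We extend this to weight $(1-o(1))T_qq^jK$, uniformly in $j$, $k$ and $n$.
Here $T_q=1$ for $q$ even, $T_q=2$ for $q$ prime, and $T_q$ has order $\sqrt q$ otherwise.
The bound is asymptotically optimal if $q$ is even, and if $h\geq4$ is even.
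It is optimal up to a factor $3/2$ if $h=1$, and up to a factor $2$ if $h=2$.
\end{abstract}

\section{Introduction}

Notation and precise statements of the results we rely on are collected in Section \ref{SecPrelim}.

The code $\mc_{j,k}(n,q)$ is spanned over $\F_p$ by the $k$-spaces of $\pg(n,q)$, each viewed as the set of its $j$-spaces.
Its minimum weight is $K=\gauss{k+1}{j+1}$ \cite{BI}.
A linear combination of $m$ $k$-spaces has weight at most $mK$, and the basic question is how far the converse holds.

Adriaensen and Denaux \cite{AD1} proved that, for large $q$, a code word of weight at most $(3-7/q)K$ is a linear combination of at most two $k$-spaces.
For $q$ not prime, they later reached weight about $\sqrt q\,K$, or $\frac12\sqrt q\,K$ if $q=p^2$ \cite{AD2}.
Both papers build on the planar results of Sz\H onyi and Weiner \cite{SW}.
For $q$ prime, more is known in the plane \cite{ASW} and for points and hyperplanes \cite{ADSW}, but for $j\geq1$ the bound of \cite{AD1} appears to be the best one available.

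For $j=0$, the factors $3$ (for primes) and $\sqrt q$ (for squares) cannot be improved.
This article shows that for $j\geq1$ the truth is much larger: a factor $q^j$ is missing.
We also find that the parity of $q$ matters, which it does not for $j=0$.

There is a related line of work in computer science.
By duality, a code word of $\mc_{j,n-1}(n,q)$ lists the sums of a function on points over all $(n-j-1)$-spaces.
For $k=n-1$ our question is thus a projective analogue of the local testing of lifted codes.
Kaufman and Minzer \cite{KM} analysed such tests up to a factor $q^{O(1)}$.
We do not use their results.

\section{Outline and main results}

Let $T_q=1$ if $q$ is even and $T_q=2$ if $q$ is an odd prime.
For the other $q=p^h$, let $T_q=\frac12\sqrt q-\frac72$ if $h=2$ and $T_q=\lfloor\sqrt q-\frac32\rfloor$ if $h\geq3$.

\begin{repA}
For every $\eps>0$ there is a $q_0$ such that the following holds for all $q\geq q_0$ and all $1\leq j<k<n$.
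If $c\in\mc_{j,k}(n,q)$ and $\wt(c)\leq(1-\eps)T_qq^jK$, then $c$ is a linear combination of at most $(1+\eps)\wt(c)/K$ $k$-spaces.
\end{repA}

In a shorter range, the weight determines the number of $k$-spaces.

\begin{repB}
If moreover $\wt(c)\leq(1-\eps)q^{(j+1)/2}K$, then $c$ is a linear combination of exactly $\lceil\wt(c)/K\rceil$ $k$-spaces.
\end{repB}

The next theorem limits any further improvement.

\begin{repC}
Let $1\leq j<k<n$ and let $q$ be large.
Suppose that $q$ is even and $\tau=1$, or $q$ is prime and $\tau=3$, or $q$ is a square and $\tau=\sqrt q$.
Then $\mc_{j,k}(n,q)$ has a code word of weight $(1+o(1))\tau q^jK$ that is not a linear combination of at most $q^{j+1}/4$ $k$-spaces.
\end{repC}

The table compares the bounds on $\wt(c)/K$ for $j\geq1$, ignoring factors $1+o(1)$.
\[
\begin{array}{l|c|c|c}
q=p^h&\text{\cite{AD1,AD2}}&\text{Theorem \ref{ThmMain}}&\text{Theorem \ref{ThmSharp}}\\ \hline
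p=2&\sqrt q&q^j&q^j\\
h=1&3&2q^j&3q^j\\
p>2,\ h=2&\frac12\sqrt q&\frac12q^{j+1/2}&q^{j+1/2}\\
p>2,\ h\geq4\text{ even}&\sqrt q&q^{j+1/2}&q^{j+1/2}\\
p>2,\ h\geq3\text{ odd}&\sqrt q&q^{j+1/2}&\text{--}
\end{array}
\]

As in \cite{AD1,AD2,KM}, we locate one generator whose subtraction lowers the weight.
As in \cite{BI,AD1}, we do so by studying the $j$-spaces through a point.
Section \ref{SecLight} shows that at many points this local code word is small enough to be understood.
Section \ref{SecPlanes} treats $\mc_{1,2}(n,q)$, where the only obstruction to gluing the local descriptions turns out to be a linear complex of lines.
Section \ref{SecGeneral} passes to all $j$ and $k$.
The examples are built in Section \ref{SecSharp}, and Section \ref{SecOpen} lists what remains open.

\section{Preliminaries}\label{SecPrelim}

\subsection{Basic notation}

Throughout, $q=p^h$ with $p$ prime, $0\leq j<k<n$, $\theta_m=(q^{m+1}-1)/(q-1)$ and $K=\gauss{k+1}{j+1}$.
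We fix $\eps\in(0,\frac14)$ and assume that $q$ is large in terms of $\eps$.
The symbols $O$, $\Omega$ and $o$ refer to $q\to\infty$.
They may depend on $\eps$, but never on $j$, $k$, $n$ or the code word.
Random choices are uniform unless stated otherwise, and an event is \emph{typical} if it has probability $1-o(1)$.

A subspace is identified with its characteristic function on the $j$-spaces, with values in $\F_p$.
For any $\F_p$-valued function $c$ on the $j$-spaces, put $\nm c=\wt(c)/K$.

\begin{df}
We call $c$ \emph{short} if it is a linear combination of at most $2\nm c$ $k$-spaces.
A $k$-space is \emph{dominant} for $c$ if $c$ takes one and the same non-zero value on at least $3/4$ of its $j$-spaces.
\end{df}

For $j\geq1$, the \emph{link} $c_P$ at a point $P$ is the restriction of $c$ to the $j$-spaces through $P$, viewed in the quotient space.
If $c\in\mc_{j,k}(n,q)$, then $c_P\in\mc_{j-1,k-1}(n-1,q)$.
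Accordingly we put $\nm{c_P}=\wt(c_P)/\gauss kj$.
A \emph{flag} is a pair $(P,\lambda)$ with $P\in\lambda\in\supp(c)$.
Counting flags gives
\begin{equation}\label{EqFlags}
\sum_P\nm{c_P}=\theta_k\nm c .
\end{equation}

We use a variant of the projection map of \cite{LSV,AD1}.
Given a linear map $\varphi$ on the underlying vector space, let $\varphi_*c(\mu)$ be the sum of $c(\lambda)$ over the $j$-spaces $\lambda$ that $\varphi$ maps bijectively onto $\mu$.
For a $k$-space $\kappa$ we have $\varphi_*\kappa=\varphi(\kappa)$ if $\varphi$ is injective on $\kappa$.
Otherwise $\varphi_*\kappa=0$, since the number of such $\lambda\subset\kappa$ is then a multiple of $q$.

\begin{lm}\label{LmBasic}
\begin{enumerate}
\item[(1)] Let $c$ be a linear combination of $m$ distinct $k$-spaces with non-zero coefficients.
In any $k$-space $\kappa$, the value of $c$ equals the coefficient of $\kappa$ (possibly zero) on all but a proportion $mq^{-j-1}$ of the $j$-spaces.
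Moreover, $m\geq\nm c\geq m\big(1-(m-1)q^{-j-1}\big)$.
\item[(2)] If every non-zero $c\in\mc_{j,k}(n,q)$ with $\nm c\leq M$ has a dominant $k$-space, then all these code words are short.
\item[(3)] If $Y$ is a point set of density $y$ in a projective space and $\lambda$ is a random $j$-space, then $|\lambda\cap Y|/\theta_j$ has mean $y$ and variance at most $y(1-y)/\theta_j$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Two $k$-spaces share at most $\gauss k{j+1}<q^{-j-1}K$ $j$-spaces.
(2) Subtracting a suitable multiple of a dominant $k$-space lowers $\nm c$ by at least $1/2$.
(3) Two distinct random points of $\lambda$ form a random pair of distinct points of the space, so the events that they lie in $Y$ have non-positive covariance.
\end{proof}

\subsection{Known results and the bounds $\boldsymbol{\Delta_q}$ and $\boldsymbol{R_q}$}

\begin{res}[\cite{BI}]\label{ResMin}
Every non-zero $c\in\mc_{j,k}(n,q)$ satisfies $\nm c\geq1$.
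\end{res}

\begin{df}
Let $\Delta_q$ be $3-\frac7q$ if $h=1$, $\frac12\sqrt q-\frac72$ if $h=2$, and $\lfloor\sqrt q-\frac32\rfloor$ if $h\geq3$.
Let $R_q=2$ if $h=1$ and $R_q=\Delta_q$ otherwise.
\end{df}

For large $q$ we have $1\leq T_q\leq R_q\leq\Delta_q\leq\sqrt q$, and $T_q=R_q$ if $q$ is odd.

\begin{res}[\cite{AD1,AD2}]\label{ResPoints}
Let $q>32$ and $c\in\mc_{0,k}(n,q)$ with $\nm c\leq\Delta_q$.
Then $c$ is a linear combination of at most two $k$-spaces if $h=1$, and of $\lceil\nm c\rceil$ $k$-spaces if $h\geq2$.
\end{res}

By Result \ref{ResMin}, $c$ is short in both cases.

\begin{res}\label{ResExamples}
\begin{enumerate}
\item[(1)] \textnormal{\cite{Bag,DB}} For $p\geq5$ prime, $\mc_{0,1}(2,p)$ contains a code word that takes each non-zero value exactly three times.
\item[(2)] \textnormal{\cite{BBW}} For $q$ square, the characteristic function of a Hermitian curve belongs to $\mc_{0,1}(2,q)$.
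\end{enumerate}
\end{res}

\section{Light and heavy points}\label{SecLight}

In this section $j\geq1$.
Given a point set $Y$, call a $j$-space \emph{$\beta$-rich} if it has at least $\beta\theta_j$ points in $Y$.
The following bound does not involve $n$.

\begin{lm}\label{LmRich}
Let $Y$ be a point set of $\pg(n,q)$ and $y=|Y|/\theta_{k+1}$.
If $\delta>0$ and $\beta\geq\max\{y+\delta,6/q\}$, then there are at most $8|Y|K/(\delta^2\theta_k)$ $\beta$-rich $j$-spaces.
\end{lm}

\begin{proof}
Let $N$ be their number.
Take a random linear map $\varphi:\F_q^{n+1}\to\F_q^{k+2}$, and let $Y'\subseteq\pg(k+1,q)$ consist of the images of the points of $Y$ outside the kernel.
Its density is at most $y$.
By Lemma \ref{LmBasic} (3) and Chebyshev's inequality, the number of $j$-spaces that are $\beta$-rich for $Y'$ is at most
\[
\gauss{k+2}{j+1}\frac y{\delta^2\theta_j}=\frac{|Y|K}{\delta^2\theta_j\theta_{k-j}}\leq\frac{|Y|K}{\delta^2\theta_k}.
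\]
Fix a $\beta$-rich $\lambda$.
With probability at least $3/4$, $\varphi$ is injective on $\lambda$, and then $\varphi(\lambda)$ is $\beta$-rich for $Y'$.
Given such a restriction to $\lambda$, the expected number of points of $Y\setminus\lambda$ mapped to points of $\varphi(\lambda)$ is $|Y|(q^{j+1}-1)q^{-k-2}\leq y\theta_j$.
If two other $\beta$-rich spaces have image $\varphi(\lambda)$, there are at least $2\beta\theta_j-3\theta_{j-1}\geq\frac32\beta\theta_j$ such points.
By Markov's inequality this has probability at most $2/3$.

So with probability at least $1/4$, $\varphi$ is injective on $\lambda$ and at most one other $\beta$-rich space has the same image.
Hence for some $\varphi$, at least $N/8$ $j$-spaces are $\beta$-rich for $Y'$.
\end{proof}

Now let $c$ be any non-zero function on the $j$-spaces, with support $S$.
Given $D\geq1$, call a point $P$, and each flag $(P,\lambda)$, \emph{heavy} if $\nm{c_P}>D$ and \emph{light} otherwise.
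Let $Y$ be the set of heavy points, $y=|Y|/\theta_{k+1}$, and let $\omega$ be the proportion of flags that are heavy.
By \eqref{EqFlags},
\begin{equation}\label{EqHeavy}
D|Y|\leq\omega\theta_k\nm c,\qquad\text{so}\qquad y\leq\frac{\omega\nm c}{qD}.
\end{equation}

\begin{lm}\label{LmHeavy}
Put $\eta=D^{-1/6}$.
If $\nm c\leq(1-\eta)qD$, then $\omega\leq9\eta+6/q$.
\end{lm}

\begin{proof}
Let $\beta=\max\{y+\eta^2,6/q\}$.
By Lemma \ref{LmRich} and \eqref{EqHeavy}, the $\beta$-rich spaces form a proportion at most $8/(D\eta^4)=8\eta^2$ of $S$.
Thus $\omega\leq\beta+8\eta^2$.
If $\beta=6/q$ we are done.
Otherwise \eqref{EqHeavy} gives $\omega\leq(1-\eta)\omega+9\eta^2$.
\end{proof}

\begin{lm}\label{LmLight}
Let $j=1$, $D=\Delta_q$ and $\nm c\leq(1-\eps)R_qq$.
Then a proportion $\Omega(1)$ of the flags is light.
\end{lm}

\begin{proof}
If $h\geq2$, then $D\to\infty$ and Lemma \ref{LmHeavy} applies.
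So let $h=1$; then $y\leq(2-\eps)/3$ by \eqref{EqHeavy}.
Suppose that $\omega>1-\gamma$, where $\gamma>0$ is a sufficiently small constant depending on $\eps$, and put $\beta=1-\sqrt\gamma$.
A proportion at most $\sqrt\gamma$ of the lines of $S$ is not $\beta$-rich.
Lemma \ref{LmRich} with $\delta=1/4$ therefore gives $|S|\leq256|Y|K/\theta_k$.
So there are at most $256|Y|\theta_{k-1}$ flags.

At every heavy point, select $d=\lceil D\theta_{k-1}\rceil$ flags.
Take $\varphi$ and $Y'$ as in the proof of Lemma \ref{LmRich}.
A selected flag $(P,\ell)$ is \emph{lost} if $\ell$ is not $\beta$-rich, if $\varphi$ is not injective on $\ell$, or if another line selected at $P$ has the same image as $\ell$.
The first reason affects at most $100\sqrt\gamma\,d|Y|$ flags.
The other two have probability at most $(q+1)q^{-k-2}+dq^{-k}=O(1/q)$.
A point of $Y$ has an image shared with no other point of $Y$ with probability at least $(1-q^{-k-2})(1-y)\geq1/4$, so $\E|Y'|\geq|Y|/4$.
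Hence for some $\varphi$, fewer than $404\sqrt\gamma\,d|Y'|$ flags are lost.

Choose one preimage for each point of $Y'$.
Their selected flags give at least $(1-404\sqrt\gamma)d|Y'|$ incidences between $Y'$ and lines that are $\beta$-rich for $Y'$.
Let $y'\leq y$ be the density of $Y'$.
By Lemma \ref{LmBasic} (3), the number of such incidences is at most
\[
\gauss{k+2}2\frac{y'(1-y')}{(\beta-y')^2}\leq|Y'|\theta_{k-1}\frac{1-y'}{(\beta-y')^2}.
\]
Since $1-y'\geq(1+\eps)/3$, we get $(1-404\sqrt\gamma)(3-7/q)\leq3/(1+\eps)+O(\sqrt\gamma)$, a contradiction.
\end{proof}

For the rest of this section, assume that $D\leq q^{j-1/2}$ and that the link at each light point is short.
For light $P$, fix an expression
\[
c_P=\sum_{\kappa\ni P}e_P(\kappa)\,\kappa_P
\]
with at most $2\nm{c_P}\leq2D$ non-zero coefficients.
By \eqref{EqFlags}, there are at most $2\theta_k\nm c$ pairs $(P,\kappa)$ with $P$ light and $e_P(\kappa)\neq0$.
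By Lemma \ref{LmBasic} (1), for every light $P$ and every $k$-space $\kappa\ni P$,
\begin{equation}\label{EqLocal}
c(\lambda)=e_P(\kappa)\text{ for all but a proportion }2/\sqrt q\text{ of the $\lambda$ with }P\in\lambda\subset\kappa.
\end{equation}
A \emph{triple} $(\lambda,P,P')$ consists of a space $\lambda\in S$ and two distinct points of $\lambda$.
The number of triples is
\begin{equation}\label{EqTriples}
\wt(c)\theta_j(\theta_j-1)=\nm c\,\theta_k(\theta_k-1)\gauss{k-1}{j-1}.
\end{equation}
A triple is \emph{coherent} if $P$ and $P'$ are light and $e_P(\kappa)=e_{P'}(\kappa)\neq0$ for some $\kappa\supset\lambda$.

\begin{lm}\label{LmGlue}
\begin{enumerate}
\item[(1)] If $\alpha\neq0$ and $e_P(\kappa)=\alpha$ for more than $\theta_k/\sqrt q$ light points $P\in\kappa$, then $\kappa$ is dominant.
\item[(2)] If a proportion $\Omega(1)$ of the triples is coherent, then $c$ has a dominant $k$-space.
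\end{enumerate}
\end{lm}

\begin{proof}
(1) Let $A$ be the set of these points and $a$ its density in $\kappa$.
For a random $j$-space $\lambda\subset\kappa$, put $X=|\lambda\cap A|/\theta_j$.
By Lemma \ref{LmBasic} (3), $\Pr(X<a/2)\leq4/(a\theta_j)\leq4/\sqrt q$.
By \eqref{EqLocal}, $\E[X\cdot1_{c(\lambda)\neq\alpha}]\leq2a/\sqrt q$.
Thus $\Pr(c(\lambda)\neq\alpha)\leq8/\sqrt q$.

(2) Each $(P,P',\kappa)$ accounts for at most $\gauss{k-1}{j-1}$ triples.
By \eqref{EqTriples}, some pair $(P,\kappa)$ with $e_P(\kappa)\neq0$ has $e_{P'}(\kappa)=e_P(\kappa)$ for $\Omega(\theta_k)$ light points $P'$.
Now apply (1).
\end{proof}

\section{Codes of lines and planes}\label{SecPlanes}

Here $j=1$ and $k=2$.
By a \emph{complex} we mean the set of $\theta_3$ totally isotropic lines of a symplectic polarity of some solid, or its characteristic function.
Let $\ml$ be the span of all planes and complexes of $\pg(n,q)$.
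The device of adjoining complexes to a code was used for a related code in \cite{ASS}.
The lines of a complex through a point form a plane pencil or the empty set.
So all links of elements of $\ml$ lie in $\mc_{0,1}(n-1,q)$, and by Result \ref{ResPoints} all of Section \ref{SecLight} applies with $D=\Delta_q$.

We use two standard descriptions of the lines of a solid, see \cite{Hir}.
Firstly, they are the points of the Klein quadric $\mq\subset\pg(5,q)$, whose polarity we denote by $\perp$.
Plane pencils are the lines of $\mq$, and complexes are its non-tangent hyperplane sections.
Secondly, the lines skew to a fixed line are the row spaces of the matrices $(I\,|\,M)$, with $M$ of size $2\times2$.
In this \emph{chart}, a plane pencil through $M$ is an affine line $\{M+t\,uv^{\top}:t\in\F_q\}$.
The point $\vspan u$ corresponds to the vertex of the pencil and $\vspan v$ to its plane.

Step 2 below uses a vanishing polynomial of minimal degree and its derivatives, in the manner of Guth and Katz \cite{GK}.

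\begin{prop}\label{PropComplex}
Let $c\in\ml$ be non-zero, with $\nm c\leq(1-\eps)R_qq$.
If $c$ has no dominant plane, then $c$ takes one and the same non-zero value on $(1-o(1))\theta_3$ lines of some complex.
\end{prop}

\begin{proof}
Let $S=\supp(c)$, so $|S|=O(q^{7/2})$.
In this proof, a \emph{pencil} is a pair $(P,\pi)$ with $P$ light and $e_P(\pi)\neq0$.
There are at most $2|S|$ pencils.
Form a bipartite graph by joining $\ell\in S$ to $(P,\pi)$ if $P\in\ell$ and $\pi$ is the only plane of $\supp(e_P)$ containing $\ell$.
In that case $c(\ell)=e_P(\pi)$.
The neighbours of a line have distinct vertices, and all degrees are at most $q+1$.

Each light flag gives an edge, except for at most $\sum_P\binom{|\supp(e_P)|}2\leq2\sqrt q\,|S|$ of them.
By Lemma \ref{LmLight}, there are $\Omega(q|S|)$ edges.
A \emph{core} is a connected subgraph of minimum degree $\Omega(q)$.
Every graph with an edge has a subgraph whose minimum degree is at least half the average degree of the graph.
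So a core exists, and any set containing at least half of the edges of a core contains a core.
We will pass to a smaller core a bounded number of times.
By connectivity, $c$ has a constant value $\alpha\neq0$ on the lines of the core.

The following holds in every core.
\begin{itemize}
\item[($*$)] If $(\ell,x)$ is a random edge and $x'$ is a random neighbour of $\ell$, then typically $x$ and $x'$ have different planes.
\end{itemize}
Indeed, given $x$, each pair $(\ell,x')$ has probability $O(q^{-2})$.
At most $q+1$ pairs have $x'=x$.
By Lemma \ref{LmGlue} (1), at most $\theta_2/\sqrt q$ other pencils $x'$ of the core have the same plane as $x$, and each of them determines $\ell$.

\step{Step 1: Some core lies in a solid.}
Consider a stationary random walk $x_0,\ell_1,x_1,\ell_2,x_2$ in a core, where $x_i=(P_i,\pi_i)$.
Typically $\ell_1\neq\ell_2$ and, by ($*$), $\pi_0\neq\pi_1\neq\pi_2$.
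Note that $P_1\in\pi_0\cap\pi_2$.
A walk with these properties and with $\pi_0\cap\pi_2=\{P_1\}$ is determined by $x_0$ and $x_2$.
Such walks therefore have total probability $O(|S|q^{-4})=o(1)$.
So typically $\pi_0\cap\pi_2$ contains a line $L$.
As $\pi_0\cap\pi_1=\ell_1\neq\ell_2=\pi_1\cap\pi_2$, we have $L\not\subset\pi_1$.
Hence, typically,
\[
\vspan{\pi_0,\pi_1}=\vspan{\pi_1,L}=\vspan{\pi_1,\pi_2}\quad\text{is a solid.}
\]
Given $x_1$, the two outer spans are independent and identically distributed.
Let $\Sigma(x_1)$ be a most likely value; it contains $\pi_1$.
Then typically $\vspan{\pi_0,\pi_1}=\Sigma(x_1)$, and by reversibility also $\vspan{\pi_0,\pi_1}=\Sigma(x_0)$.
Given $\ell_1$, the pencils $x_0$ and $x_1$ are independent random neighbours.
So if $\Sigma(\ell)$ is a most frequent value of $\Sigma(x)$ among the neighbours of $\ell$, then $\Sigma(\ell)=\Sigma(x)$ is a solid for a typical edge $(\ell,x)$.
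A core made of such edges lies in a single solid $\Sigma$.

\step{Step 2: The pencils through a line lie on a quadratic cone.}
A random line of $\Sigma$ meets a given one with probability $O(1/q)$.
So we may assume that all lines of the core lie in one chart.
Let $F$ be a non-zero polynomial over $\F_q$ in the four entries of $M$ that vanishes on these lines and has minimal degree $d$.
Counting monomials gives $d=O(|S|^{1/4})=o(q)$.
Hence $F$ vanishes identically on the affine line of each pencil of the core.

By minimality, $F$ is not a $p$-th power, so it has a non-zero partial derivative $F'$.
Again by minimality, $F'$ does not vanish on all lines of the core.
Keep the lines with $F'\neq0$ and the pencils adjacent to them.
Each of these pencils loses at most $d$ neighbours, so we obtain a new core.
At each of its lines $M$, the gradient of $F$ is a non-zero $2\times2$ matrix $N$, and the direction $uv^\top$ of each neighbouring pencil satisfies $u^\top Nv=0$.

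If $N$ has rank one, this equation prescribes either $\vspan u$ or $\vspan v$.
Then all neighbours of $M$ but at most one have the same plane.
By ($*$), such lines carry a proportion $o(1)$ of the edges, so we may assume that $N$ is always invertible.
In that case $\sum N_{st}X_{st}=0$ is a non-tangent plane of the quadric $\det X=0$ of directions.
On the Klein quadric, this says the following.
For each line $a$ of the core, seen as a point of $\mq$, there is a solid $C_a\subset a^\perp$ that contains all neighbouring pencils and meets $\mq$ in a cone with vertex $a$ over a non-degenerate conic.

\step{Step 3: Some complex contains $\Omega(q^3)$ lines of the core.}
We keep working on $\mq$.
Fix a point $a$ of the core and consider the $\Omega(q^4)$ non-backtracking walks $a,x,b,x',a'$.
Since $a$ and $a'$ lie on different generators of the cone at $b$, we have $a'\notin a^\perp$.
A walk is determined by its middle point $b$ and its end $a'$.
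Call $a'$ \emph{good} if it occurs with at least three middle points.
At most $2|S|=o(q^4)$ walks have an end that is not good.
So some initial segment $a,x,b,x'$ extends to $\Omega(q)$ good ends $a'$.
Let $H$ be the hyperplane $\vspan{C_a,x'}$.

Take such an end $a'$.
Its middle points lie in $C_{a'}$, and also on the non-degenerate conic in which the plane $E=C_a\cap a'^\perp$ meets $\mq$.
Three of them span $E$.
Therefore $C_{a'}=\vspan{E,a'}\subset H$.

As $a'\notin a^\perp$, we have $H\cap a^\perp=C_a$.
If $H=z^\perp$ for some $z\in\mq$, then $az$ is a line of $\mq$, and the planes of $\mq$ through it lie in $C_a$, which is impossible.
So $W=H\cap\mq$ is a complex.
Each of our $\Omega(q)$ ends $a'$ has $\Omega(q)$ neighbouring pencils other than $x'$.
These lie in $W$, and each has $\Omega(q)$ neighbours other than $a'$.
All points so obtained are distinct, since the parabolic quadric $W$ contains no triangle.

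\step{Step 4: Almost all lines of $W$ have value $\alpha$.}
Return to $\Sigma$, and let $\pi_P$ be the plane containing the lines of $W$ through $P$.
By Step 3, there are $\Omega(q^4)$ light flags $(P,\ell)$ with $\ell\in W$ and $c(\ell)=\alpha$.
So the set $A$ of light points on more than $2\sqrt q$ such lines has density $\sigma=\Omega(1)$ in $\Sigma$.
For light $P$, at most $2\sqrt q$ lines of $W$ through $P$ have a value other than $e_P(\pi_P)$.
Hence $e_P(\pi_P)=\alpha$ for all $P\in A$.

Let $\ell$ be a random line of $W$ and $X=|\ell\cap A|/(q+1)$, so $\E X=\sigma$.
Two distinct random points of $\ell$ are distributed as a random point $P\in\Sigma$ and a random point of $\pi_P\setminus\{P\}$.
By Lemma \ref{LmBasic} (3), $A$ typically has density $\sigma+o(1)$ in the random plane $\pi_P$.
Thus $\E X^2=\sigma^2+o(1)$, and typically $X\geq\sigma/2$.
Since $\E[X\cdot1_{c(\ell)\neq\alpha}]\leq2/\sqrt q$, typically $c(\ell)=\alpha$.
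\end{proof}

For odd $q$, we now show that a few complexes never combine to a code word.
The operator in the proof is John's ultrahyperbolic operator \cite{John}, which annihilates line integrals in real $3$-space.

\begin{lm}\label{LmOdd}
Let $q$ be odd and $1\leq r<q/3$.
If $W_1,\dots,W_r$ are distinct complexes and $\alpha_1,\dots,\alpha_r\in\F_p^*$, then $\sum\alpha_iW_i\notin\mc_{1,2}(n,q)$.
\end{lm}

\begin{proof}
Suppose otherwise.
We first reduce to $n=3$.
Let $\Sigma_i$ be the solid of $W_i$, and let $\varphi:\F_q^{n+1}\to\F_q^4$ be a random linear map.
It fails to be injective on $\Sigma_i$ with probability less than $2/q$.
If $\Sigma_i\neq\Sigma_1$, choose a line $\vspan{u,v}\in W_i$ with $v\notin\vspan{\Sigma_1,u}$.
Given $\varphi$ on $\vspan{\Sigma_1,u}$, injective on $\Sigma_1$ and with $\varphi(u)\neq0$, the vectors $\varphi(u)$ and $\varphi(v)$ are orthogonal for the form of $\varphi(W_1)$ with probability $1/q$.
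As $3r<q$, some $\varphi$ is injective on all $\Sigma_i$ and has $\varphi(W_i)\neq\varphi(W_1)$ for all $i>1$.
Applying $\varphi_*$ and collecting terms gives a counterexample with $n=3$.

So let $n=3$ and work in a chart.
Put $\Box=\partial_{11}\partial_{22}-\partial_{12}\partial_{21}$, where $\partial_{st}=\partial/\partial M_{st}$.
A plane is given by a polynomial $\prod_{s=1}^2\big(1-(w_s+(Mv)_s)^{q-1}\big)$.
Like every polynomial in the entries of $Mv$, it is annihilated by $\Box$.
A complex is given by $1-B^{q-1}$, where
\[
B=b_0+\sum b_{st}M_{st}+b_5\det M,\qquad Q(B):=b_{11}b_{22}-b_{12}b_{21}-b_0b_5\neq0.
\]
Such a $B$ is irreducible, since it is linear or has leading form $b_5\det M$.
From $\Box B=2b_5$ and $\partial_{11}B\,\partial_{22}B-\partial_{12}B\,\partial_{21}B=Q(B)+b_5B$ we obtain
\[
\Box B^{q-1}=2Q(B)B^{q-3}.
\]
The polynomials of planes and complexes have degree less than $q$ in each variable, so our linear relation between functions is a polynomial identity.
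Applying $\Box$ gives $\sum_i\alpha_iQ(B_i)B_i^{q-3}=0$, because $q$ is odd.
Multiplying by $\prod_lB_l^3$ shows that
\[
\sum_i\alpha_iQ(B_i)\,B_i\prod_{l\neq i}B_l^3
\]
vanishes on $\F_q^4$.
Its degree in each variable is at most $3r-2<q$, so it is the zero polynomial.
Hence $\sum_i\alpha_iQ(B_i)\prod_{l\neq i}B_l^2=0$.
The $B_i$ are irreducible and pairwise non-proportional, so $B_1$ divides every term except the first, a contradiction.
\end{proof}

\begin{thm}\label{ThmPlanes}
Every $c\in\mc_{1,2}(n,q)$ with $\nm c\leq(1-\eps)T_qq$ is short.
\end{thm}

\begin{proof}
If $q$ is even, then $\wt(c)<(1-\eps)\theta_3$.
By Proposition \ref{PropComplex}, every non-zero such $c$ has a dominant plane, and Lemma \ref{LmBasic} (2) applies.

Let $q$ be odd.
By Proposition \ref{PropComplex}, we can subtract multiples of planes and complexes from $c$, staying in $\ml$, until we reach zero.
Each plane lowers the weight by at least $\theta_2/2$, and each complex by at least $\theta_3/2$.
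So we use at most $2\nm c$ planes and at most $2\sqrt q$ complexes.
The part made of complexes lies in $\mc_{1,2}(n,q)$, so it is zero by Lemma \ref{LmOdd}.
\end{proof}

\section{Codes of $\boldsymbol j$- and $\boldsymbol k$-spaces}\label{SecGeneral}

We first raise $k$ by restricting to subspaces, and then raise $j$ by taking links.

\begin{prop}\label{PropLines}
Every $c\in\mc_{1,k}(n,q)$ with $\nm c\leq(1-2\eps)T_qq$ is short.
\end{prop}

\begin{proof}
By Theorem \ref{ThmPlanes} we may assume that $k\geq3$.
Let $c\neq0$, $S=\supp(c)$ and $D=\Delta_q$.
By Lemmas \ref{LmBasic} (2) and \ref{LmGlue} (2), it suffices to show that a proportion $\Omega(1)$ of the triples is coherent.

\step{Step 1: Choosing a line.}
By Result \ref{ResMin} and \eqref{EqFlags}, the lines of $S$ cover at most $\theta_k\nm c$ points.
So each point $P$ lies on at most $\theta_k\nm c/q$ of them, whence $\nm{c_P}\leq2\nm c\leq2T_qq$.
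By Lemma \ref{LmHeavy}, applied with the bound $q^{3/4}$, a proportion $o(1)$ of the flags has $\nm{c_P}>q^{3/4}$.
The average of $\nm{c_P}$ over all flags is therefore $o(T_qq)$.
By Markov's inequality, a typical $\ell\in S$ meets only $o(T_qq^{k+1})$ lines of $S$.
By Lemma \ref{LmLight}, a proportion $\Omega(1)$ of the lines of $S$ has this property and also contains $\Omega(q)$ light points.

Fix such a line $\ell$.
It remains to show that $(\ell,P,P')$ is coherent for all but $o(q^2)$ pairs of distinct light points of $\ell$.
For each light $P\in\ell$, choose $\kappa(P)\supset\ell$ with $e_P(\kappa(P))\neq0$.

\step{Step 2: Choosing a subspace.}
Let $U$ be the common zero set of $k-2$ independently chosen random linear forms vanishing on $\ell$.
Each $k$-space meets $U$ in dimension at least $2$, and such a subspace is the sum of its planes.
So $c|_U$ lies in the code of lines and planes of $U$.
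A line lies in $U$ with probability $q^{4-2k}$ if it is skew to $\ell$, and $q^{2-k}$ if it meets $\ell$ in a point.
As $K=(1+O(1/q))q^{2k-2}$, we find
\[
\E\,\wt(c|_U)/\theta_2\leq(1+o(1))\nm c+o(T_qq)\leq(1-\tfrac32\eps)T_qq.
\]
By Markov's inequality and Theorem \ref{ThmPlanes}, with probability at least $\eps/2$ we have $c|_U=\sum e(\pi)\pi$ with at most $2q^{3/2}$ non-zero terms.

Call a pair $(P,P')$ of light points of $\ell$, possibly equal, \emph{faithful} if $\pi(P)=\kappa(P)\cap U$ is a plane and $c$ equals $e_{P'}(\kappa(P))$ on more than half of the lines through $P'$ in $\pi(P)$.
With probability $1-O(1/q)$, $\pi(P)$ is a plane, and it is then uniformly distributed among the planes of $\kappa(P)$ through $\ell$.
By \eqref{EqLocal} and Markov's inequality, a given pair is unfaithful with probability $O(q^{-1/2})$.
So we can fix $U$ such that $c|_U$ is as above, only $O(q^{3/2})$ pairs are unfaithful, and only $O(q^{1/2})$ of those have $P=P'$.

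\step{Step 3: Comparing coefficients.}
At most $8\sqrt q$ points of $\ell$ lie on more than $q/4$ planes of $\supp(e)$ not containing $\ell$.
For any other point of $\ell$ and any plane $\pi$ with $\ell\subset\pi\subset U$, at least $3q/4$ lines of $\pi$ through that point have value $e(\pi)$.
Hence, for all but $O(q^{3/2})$ pairs of light points,
\[
e_P(\kappa(P))=e(\pi(P))=e_{P'}(\kappa(P)).\qedhere
\]
\end{proof}

\begin{prop}\label{PropStep}
Let $j\geq2$ and $q/2\leq D\leq q^{j-1/2}$.
Suppose that all code words $c'$ of $\mc_{j-1,k-1}(n-1,q)$ with $\nm{c'}\leq D$ are short.
Then every $c\in\mc_{j,k}(n,q)$ with $\nm c\leq(1-D^{-1/6})qD$ is short.
\end{prop}

\begin{proof}
Let $c\neq0$.
As before, it suffices to show that a typical triple $(\lambda,P,P')$ is coherent.
By Lemma \ref{LmHeavy}, $P$ is typically light.

Call a line through a light point $P$ \emph{overloaded at $P$} if it lies in more than $q^{j-1}/2$ spaces of $\supp(e_P)$.
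Fix $\kappa\in\supp(e_P)$ and take a random $P'\in\kappa\setminus\{P\}$.
The expected number of spaces of $\supp(e_P)$ through $PP'$ is at most $1+2D/q$.
So $PP'$ is overloaded at $P$ with probability $O(q^{-1/2})$.
There are at most $2\theta_k\nm c$ pairs $(P,\kappa)$, and each $\lambda\in\supp(c)$ through $P$ lies in some $\kappa\in\supp(e_P)$.
Comparing with \eqref{EqTriples}, we see that for a typical triple, $PP'$ is not overloaded at $P$.
By symmetry, typically $P'$ is light and $PP'$ is not overloaded at $P'$ either.

For such a triple, $\sum_{\kappa\supset PP'}\big(e_P(\kappa)-e_{P'}(\kappa)\big)\kappa$ vanishes on all $j$-spaces through $PP'$ and has at most $q^{j-1}$ non-zero terms.
Lemma \ref{LmBasic} (1), applied to $\mc_{j-2,k-2}(n-2,q)$ in the quotient by $PP'$, shows that it has none.
As $c(\lambda)\neq0$, some $\kappa\supset\lambda$ has $e_P(\kappa)\neq0$.
So the triple is coherent.
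\end{proof}

\begin{thm}\label{ThmMain}
Let $1\leq j<k<n$, with $q$ large in terms of $\eps$ only.
Every $c\in\mc_{j,k}(n,q)$ with $\nm c\leq(1-\eps)T_qq^j$ is a linear combination of at most $(1+\eps)\nm c$ $k$-spaces.
\end{thm}

\begin{proof}
Put $t_1=(1-\eps/2)T_q$ and $t_{i+1}=\big(1-(t_iq^i)^{-1/6}\big)t_i$.
Since $\sum_{i\geq1}(q^i/2)^{-1/6}=o(1)$, induction gives $\frac12\leq(1-\eps)T_q\leq t_i\leq\sqrt q$ for all $i$.
By Proposition \ref{PropLines} (with $\eps/4$) and Proposition \ref{PropStep}, induction on $j$ shows that every $c$ with $\nm c\leq t_jq^j$ is short.
So $c$ is a linear combination of $m\leq2q^{j+1/2}$ distinct $k$-spaces.
Lemma \ref{LmBasic} (1) now gives $\nm c\geq m(1-2/\sqrt q)$.
\end{proof}

\begin{crl}\label{CrlExact}
If moreover $\nm c\leq(1-\eps)q^{(j+1)/2}$, then $c$ is a linear combination of exactly $\lceil\nm c\rceil$ $k$-spaces.
\end{crl}

\begin{proof}
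Now $m^2<q^{j+1}$, so $m-1<\nm c\leq m$ by Lemma \ref{LmBasic} (1).
\end{proof}

\section{Sharpness of the bounds}\label{SecSharp}

We start from a code word $c_0\in\mc_{i,i+1}(i+2,q)$, with $i\in\{0,1\}$.
It will have no dominant hyperplane, and its support will have density $(1+o(1))\tau/q$, with $\tau$ as in Section 2.

For the prime and square cases, take $i=0$ and the code words of Result \ref{ResExamples}.
The first has weight $3q-3$.
The second has weight $q\sqrt q+1$, and each line meets its support in at most $\sqrt q+1$ points.

For $q$ even, take $i=1$ and let $c_0$ be a complex.
It has $\theta_3$ lines, of which $q+1$ lie in each plane.
That it is a code word follows from \cite{ASS}, and can also be seen directly.
Take an elliptic quadric, whose polarity is symplectic since $q$ is even, and add up its tangent planes.
A line lies in an odd number of them exactly when its polar line is a tangent, that is, when it is totally isotropic.

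\begin{constr}\label{ConstrLift}
Let $i\leq j<k$.
Write $V=\F_q^{k+2}=V_0\oplus V_1\oplus V_2$, with summands of vector dimensions $i+3$, $j-i$ and $k-j-1$.
Write $c_0=\sum_s\alpha_s\ker(f_s)$, with non-zero linear forms $f_s$ on $V_0$.
Extending linear forms by zero on the other summands, define
\[
c=\sum_s\sum_{g\in V_1^*}\alpha_s\ker(f_s+g)\ \in\ \mc_{j,k}(k+1,q)\subseteq\mc_{j,k}(n,q).
\]
\end{constr}

\begin{thm}\label{ThmSharp}
For $1\leq j<k<n$ and $q$ large, the code word $c$ of Construction \ref{ConstrLift} satisfies $\nm c=(1+o(1))\tau q^j$.
It is not a linear combination of at most $q^{j+1}/4$ $k$-spaces.
\end{thm}

\begin{proof}
Call a $j$-space $\lambda\subset V$ \emph{generic} if it meets $V_2$ trivially and projects onto $V_1$.
Let $\lambda'$ then be its projection to $V_0\oplus V_1$, so that $\lambda_0=\lambda'\cap V_0$ is an $i$-space.
The number of $g$ with $\lambda\subset\ker(f_s+g)$ is one if $f_s$ vanishes on $\lambda_0$, and zero otherwise.
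Hence $c(\lambda)=c_0(\lambda_0)$.
A random $\lambda$ is generic with probability $1-O(q^{-2})$, and $\lambda_0$ is then uniformly distributed.
As $V$ has $(1+o(1))q^{j+1}K$ $j$-spaces, this gives the weight.

Suppose that $c$ is a linear combination of at most $q^{j+1}/4$ $k$-spaces.
Applying $\varphi_*$ for a projection $\varphi$ onto $V$, we may assume that they are hyperplanes of $V$.
Let $\Gamma$ be the graph of a random linear map $V_1\to V_0\oplus V_2$.
A hyperplane contains $\Gamma$ with probability at most $q^{i-j}$, so we can fix $\Gamma$ lying in at most $q^{i+1}/4$ of our hyperplanes.
For every $i$-space $\lambda_0\subset V_0$ we have $c_0(\lambda_0)=c(\lambda_0+\Gamma)$.
So $c_0$ is a constant plus a linear combination of at most $q^{i+1}/4$ hyperplanes of $V_0$.
These cover at most a quarter of the $i$-spaces, and $\supp(c_0)$ has density $o(1)$, so the constant is zero.
By Lemma \ref{LmBasic} (1), $c_0$ then has a dominant hyperplane, a contradiction.
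\end{proof}

\section{Open problems}\label{SecOpen}

For $q$ prime, we have not determined the optimal constant, which lies between $2$ and $3$.
To reach $3$ by this method, one would have to handle links that contain the code word of Result \ref{ResExamples} (1).

For the other odd $q$, the proof uses Result \ref{ResPoints} only through the fact that code words with $j=0$ and $\nm c\leq\Delta_q$ are short, where $\Delta_q\to\infty$ and $\Delta_q\leq\sqrt q$.
Removing the factor $\frac12$ for $q=p^2$ and $j=0$ would therefore make Theorem \ref{ThmMain} asymptotically optimal for all squares.
For odd $h\geq3$, the right order of magnitude seems to be unknown even in the plane.

Finally, our results need $q$ to be large, and we have not computed $q_0$.
It would be interesting to know whether a bound of order $q^jK$ holds for every fixed $q$ as $j$ grows.

\end{document}
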